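# The Yao graph Y₅ is a 3.7-spanner, and its directed version is a spanner

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let S be a finite planar point set. The directed Yao graph with k cones partitions the plane around each point into k half-open cones of angle 360°/k. In each nonempty cone it has an edge to a nearest point, with ties broken arbitrarily. The underlying undirected graph is Y_k.

Keng and Xia [1] proved that the worst-case stretch factor of Y₅ lies between 2.87 and 2+√3 = 3.732…. The same bounds appear in the journal paper of Barba et al. [2], and to my knowledge they have not been improved. The upper bound uses edges in both directions. The directed graph is known to be a spanner for k ≥ 7 (by the argument in [3]) and for k = 4 [4]. I know of no such result for k = 5.

**Theorem 1.** Y₅ has stretch factor at most 3.7.

**Theorem 2.** There is an absolute constant C such that, for all p, t ∈ S, the directed Yao graph with five cones contains a directed path from p to t of length at most C|pt|.

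The numerical gain in Theorem 1 is modest, but 2+√3 is the exact limit of the method of [1, 2]. That method takes the edges uw and vz leaving u and v towards each other, and applies induction to one of (u,z), (z,w), (w,v). In one crossing configuration, all three choices give exactly 2+√3.

Lemma 2 below is a stability version of that argument. The main new ingredient, Lemma 4, shows that the subproblems interfere: (u,z) and (z,w) cannot both be nearly worst-case, because they compete for the same cone at z.

The constant in Theorem 2 is very large and has not been optimized. All numerical claims below are direct evaluations of the displayed formulas.

## 2. Conventions

Identify the plane with ℂ and let e(φ) be the unit vector of direction φ. Let K_j be the open cone of directions between 72j° and 72(j+1)°, and K̄_j its closure. A slight rotation of the cones preserves the graph and puts no point on a cone boundary of another point, so we assume this.

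The *K_j-neighbour* of x is the head of its edge in x+K_j. The cone system has ten symmetries. The *mirror* is the reflection exchanging K₀ and K₂.

Put g = 2cos72° = 0.618…, so that e(144°) = g·e(72°) − 1. Write

p = X(p) + Y(p)e(72°), N = X+Y.

Then N(p) ≤ 1.237|p| always, and |p| ≤ N(p) on K̄₀. We use two elementary facts.

**(F1)** If v, p ∈ K̄₀ and |p| > R ≥ 0, then |v+p| > min(|v+R|, |v+Re(72°)|). Indeed, for fixed |p| the nonnegative number ⟨v,p⟩ is least on a boundary ray.

**(F2)** If p, p′ have directions θ, θ′, then

⟨p−p′, e((θ+θ′)/2)⟩ = (|p|−|p′|) cos((θ−θ′)/2).

### Setting for Sections 3–6

Let ρ = 3.7 and suppose Theorem 1 fails. Take a closest violating pair u, v and scale so that |uv| = 1. Let d be the minimum of the graph distance and ρ. Then d is a metric, and

- d(x,y) ≤ ρ|xy| for all x, y ∈ S;
- d(x,y) ≤ |xy| for edges xy;
- d(u,v) = ρ.

The *slack* of a pair is ρ|xy| − d(x,y) ≥ 0. Define

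- s = 1−1/ρ = 0.72972…, q = 1−s² = 0.46749…, m = 2+ρq−ρ = 0.02972…;
- α₀ = 2arcsin(s/2) = 42.798…°, δ₀ = 90°−α₀/2 = 68.600…°;
- B = 4.47, B′ = (B−cos72°)/sin72° = 4.3751…, κ = g(1+B) = 3.3806….

The linear forms U = BX+Y and V = X+BY have norm less than 4.49, and

V(e(φ)) = U(e(72°−φ)) = cos φ + B′ sin φ.

Finally, let f(r,φ) = r + ρ|1−re(φ)|. This function is convex in r and increasing in φ ∈ [0°,180°]. Note that f(1,α₀) = ρ and 2cos α₀ − 1 = q.

## 3. Following one cone

**Lemma 1.** Let x, t ∈ S with t ∈ x+K₀, and let w be the K₀-neighbour of x.

(a) If Y(w) ≥ Y(t), then d(x,t) ≤ U(t−x). If X(w) ≥ X(t), then d(x,t) ≤ V(t−x).

(b) In all cases, d(x,t) ≤ max(U(t−x), V(t−x)).

*Proof.* (a) By symmetry it suffices to prove the first claim. Normalize x = 0 and t = e(72°−R). The angle between w and t is at most R, and Y(t) ≤ |w| ≤ 1. Hence

d(x,t) ≤ max(f(Y(t),R), f(1,R)).

The first value is Y(t)+ρX(t) ≤ U(t). The second is at most U(t) exactly when (ρ+sin(R/2))/cos(R/2) ≤ B′. This holds for R ≤ α₀, where the left side is below 4.366. For α₀ ≤ R ≤ 72°, U(t) increases with R, so U(t) ≥ ρ ≥ d(x,t).

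(b) Follow K₀-neighbours to the last vertex x′ with t ∈ x′+K₀. This costs at most N(x′−x), which is at most both U(x′−x) and V(x′−x). Now apply (a) at x′. ∎

## 4. Pairs with little slack

Call (x,y) *standard* if its *angle* θ = arg(y−x) lies in (0°,36°). Every pair becomes standard after a symmetry. The mirror exchanges the roles of x and y and replaces θ by 36°−θ.

For an angle α, write α̂ = α−α₀, measured in radians. Write t⁺ = max(t,0).

**Lemma 2.** Let (x,y) be standard, with length ℓ, angle θ and slack σ ≤ 0.07ℓ. Then 5° < θ < 31°. Moreover, there is a standard pair (x′,y′) = (x+p, y+p′), with p ∈ K̄₀ and p′ ∈ K̄₂, whose length ℓ′, angle θ′ ∈ (5°,31°) and slack σ′ satisfy the following.

(a) Let h and h′ be the sums of the coefficients of p and p′ in the unit boundary vectors of their cones. Put μ = (θ+θ′)/2, c = cos(72°−μ) and c′ = cos(36°+μ). Then c, c′ > 0.39, d(x,x′) ≤ h, d(y,y′) ≤ h′, and

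ℓ′ ≤ ℓ − ch − c′h′,  σ′ + (ρc−1)h + (ρc′−1)h′ ≤ σ.

(b) The K₀-neighbour of x′ and the K₂-neighbour of y′ are

w = x′ + (1−ε₁)ℓ′e(θ′+α),  z = y′ − (1−ε₂)ℓ′e(θ′−β),

where ε₁, ε₂ ≥ 0 and 41.6° < α, β < 46.6°. Also ℓ′α̂, ℓ′β̂ ≥ −σ′/3.44, and

ℓ′(α̂⁺+β̂⁺+ε₁+ε₂) ≤ 0.76σ′ + 0.0126ℓ′.

(c) We have |x′z| ≤ ℓ′(s+0.932β̂⁺), and symmetrically for |y′w|. If α̂, β̂ ≥ 0, then

|wz| ≤ ℓ′(q − 0.64(α̂+β̂+ε₁+ε₂)).

*Proof.* We have d(x,y) ≥ 3.63ℓ, while U(e(31°)) < 3.63. So Lemma 1(b) gives θ < 31°, and the mirror gives θ > 5°.

**Reduction.** Replace x by its K₀-neighbour, or y by its K₂-neighbour, as long as one of these moves keeps the pair standard. By (F2) each move shortens the pair, so the process ends at some (x′,y′). Fact (F2) also gives the bound on ℓ′, and the slack bound follows by the triangle inequality.

Since 3.63cos72° > 1, we still have d(x′,y′) ≥ 3.63ℓ′. Thus θ′ ∈ (5°,31°) and c, c′ > cos67° > 0.39. This proves (a).

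Now drop the primes, normalize ℓ = 1, and put r_i = 1−ε_i. We have w ≠ y, and (w,y) is not standard. If Y(w) < Y(y), then Y(y−w) > X(y−w). Lemma 1(a), or Lemma 1(b) applied at w, then gives d(x,y) ≤ V(y−x) ≤ κ, which is false.

Hence Y(w) > Y(y). It follows that 0 < α < 72°−θ and that δ := ∠xyw exceeds θ. Symmetrically, 0 < β < 36°+θ and r₂ ≥ sin(36°−θ)/sin72°.

**The edges xw and yz cross.** We first show that r₂ > 0.6 implies δ > β.

Suppose instead that δ ≤ β. Then w ∈ y+K₂, so r₂ ≤ |wy|. By (F2), |wy| ≤ 1 − r₁cos(α+δ/2) ≤ 1. Also β−δ < 36°, and

d(x,y) ≤ r₁ + |wy|·f(r₂/|wy|, β−δ).

For 0.6 ≤ r ≤ 1 we have f(r,24°) < 2.54 and f(r,36°) < 3.29. If β−δ ≤ 24°, then d(x,y) < 3.54. Otherwise δ < θ+12°, so α+δ/2 < 76° and

d(x,y) ≤ r₁ + 3.29(1−0.24r₁) < 3.51.

Both conclusions are false, which proves the implication.

By the mirror, assume θ ≤ 18°. Then r₂ > 0.32 and β < 54°. We know f(r₂,β) ≥ 3.63, whereas

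f(0.32,54°), f(0.6,54°), f(0.6,41.6°), f(1,41.6°)

are all below 3.63. Hence r₂ > 0.6 and β > 41.6°. So the line yz separates x from w, and r₁ ≥ sin β > 0.6. This gives α > 41.6° in the same way. By the mirrored implication, the line xw separates y from z. The two edges therefore cross, at a point o.

**Estimates.** Put ε = ε₁+ε₂. We have

ρ−σ ≤ 2 − ε + ρ|wz|, (1)

so |wz| ≥ 1.63/3.7 > 0.4405.

Extend both edges to length 1. Throughout the extension, |ow| and |oz| are at most 1−sin41.6° < 0.337. So the angles of triangle owz at w and z are acute, with sine below 0.337/0.44 and cosine above 0.64. Therefore

|wz| ≤ L − 0.64ε, where L = |e(α)+e(−β)−1|.

Put A = (α+β)/2 < 54° and Δ = (α−β)/2. Then |Δ| < A−41.6°, and with Δ in radians,

L² = (2cos A−1)² + 8cos A sin²(Δ/2) ≤ (2cos A−1)² + 1.5Δ².

With Δ replaced by A−41.6°, the right side is convex in A. It is below 0.194 at A = 44.1° and at A = 54°. Since L² > 0.194, we get A < 44.1°, |Δ| < 2.5° and α, β < 46.6°. Consequently

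L ≤ 2cos A − 1 + 1.5Δ²/0.872 ≤ q − (α̂+β̂)sin α₀ + 0.0376|α̂−β̂|. (2)

As sin α₀ = 0.6794…, this proves the last part of (c).

Since r₂ > 0.6, we have |xz| ≤ 2sin(β/2) ≤ s + β̂cos(α₀/2), where cos(α₀/2) = 0.93106…. This gives the rest of (c). Together with ρ−σ ≤ 1+ρ|xz|, it gives β̂ ≥ −σ/3.44, and likewise for α̂.

Let j be the number of negative values among α̂, β̂. By (1) and (2),

2.37(α̂⁺+β̂⁺) + 3.36ε ≤ σ + m + 2.66jσ/3.44.

For each of j = 0, 1, 2 this implies the last bound in (b). When j = 2, the first term vanishes. ∎

## 5. Two pairs with a common endpoint

We first bound the cost when a K₀-edge passes between the two ends of a K₁-edge.

**Lemma 3.** Let γγ′ be an edge with ψ = arg(γ′−γ) ∈ (72°,144°). Suppose x+K₀ contains γ or γ′, and the K₀-neighbour w of x satisfies X(w) ≥ X(γ′) and Y(w) ≥ Y(γ). Then

d(x,γ) ≤ N(γ−x) + 6|γγ′|.

If ψ ≥ 108°, the constant 6 can be replaced by 3.4.

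*Proof.* Normalize γ = 0 and γ′ = e(ψ) = −ξ+ηe(72°). Put k = −ξ and R = max(ξ,η) ≤ 1/sin72°. We claim |w−k| ≤ R.

- If both γ and γ′ lie in x+K₀, apply (F1) with v = k−x.
- If only γ does, then k′ = X(x) lies on the segment kγ. Fact (F1) with v = k′−x gives |w−k′| ≤ |γ−k′|, so |w−k| ≤ ξ.
- If only γ′ does, the symmetric argument gives |w−k| ≤ η.

Thus w = k+te(φ) with 0 ≤ t ≤ R and 0° ≤ φ ≤ 72°. Since |xw| ≤ N(w−x),

d(x,γ) − N(γ−x) ≤ 1.237t − ξ + min(ρ|w|, 1+ρ|w−γ′|).

As |w| ≤ 1.176R, this is below 6.

If ψ ≥ 108°, then ξ, η ∈ [g,1] and ξ+η ≥ 1+g. The right side is then bounded as follows.

| Range | Upper bound | Maximum is below |
|---|---|---|
| φ ≤ 45°, t ≤ 1 | 1.237t − ξ + ρ·abs(te(45°)−ξ) | 3.26 |
| t ≤ 1/2 | 1.237t − ξ + ρ·abs(te(72°)−ξ) | 3.21 |
| φ ≥ 45°, 1/2 ≤ t ≤ 1 | 1.237t + η − g + ρ·abs(te(27°)−η) | 3.35 |

Each bound is convex in its two variables, so it suffices to evaluate it at the four corners of its rectangle. ∎

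Define the linear form

W(ζe(72°)+ξe(144°)) = κζ − (B−2−g)ξ.

Its gradient has length 4.550… and direction 29.98…°.

**Lemma 4.** Let 0, a, b ∈ S, with −a ∈ K₀ and 72° < arg b < 106°. Suppose

d(b,0) > 3.29|b| and d(a,0) > max(V(−a), N(−a)+3.4|b|).

Then d(a,0) + d(b,0) ≤ U(−a) + W(b).

*Proof.* Write points as ζe(72°)+ξe(144°), and let b have coordinates (P,Q). Then

P + BQ ≤ |b|(cos34° + B′sin34°) < 3.29|b| < d(b,0). (3)

**A path from 0.** Put γ₀ = 0. While b ∈ γ_i+K₁, let γ_{i+1} be the K₁-neighbour of γ_i. Let γ_n be the last vertex, and let (ζ_i,ξ_i) be the coordinates of γ_i. Then d(0,γ_i) ≤ ζ_i+ξ_i.

If ζ_n ≥ P, or if arg(b−γ_i) ≥ 108° for some i < n, then Lemma 1 in the cone K₁ gives d(0,b) ≤ P+BQ. This contradicts (3). So ζ_n < P and ξ_n > Q, and (F2) gives

|b| − |γ_i b| ≥ ζ_i cos36° + ξ_i cos72° for i < n. (4)

Each edge γ_iγ_{i+1} has length at most |γ_i b|. If its direction is below 108°, its length is at most |γ_i b|/2. Otherwise, since f(r,36°) < 3.29 on [1/2,1], inequality (4) would give

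d(0,b) ≤ ζ_i + ξ_i + 3.29|γ_i b| ≤ 3.29|b|.

**A path from a.** Follow K₀-neighbours from a to the last vertex x for which x+K₀ contains some γ_i. Let w be the K₀-neighbour of x. For every i we have X(w) ≥ X(γ_i) or Y(w) ≥ Y(γ_i). As i grows, X(γ_i) decreases and Y(γ_i) increases.

One of the following holds:

1. γ₀ ∈ x+K₀ and X(w) ≥ X(γ₀).
2. Lemma 3 applies to x and some edge γ_iγ_{i+1}.
3. γ_n ∈ x+K₀ and Y(w) ≥ Y(γ_n).

To see this, take the largest j with γ_j ∈ x+K₀ and Y(w) ≥ Y(γ_j), if there is one. If j = n we have case 3. If j < n, maximality forces X(w) ≥ X(γ_{j+1}), which is case 2.

If there is no such j, take the least j with γ_j ∈ x+K₀. Then X(w) ≥ X(γ_j). Either j = 0, which is case 1, or Y(γ_{j−1}) ≤ Y(x) < Y(w), which is case 2.

In case 1, Lemma 1(a) gives d(a,0) ≤ V(−a). In case 2, Lemma 3, the bounds on edge lengths and (4) give

d(a,0) ≤ N(−a) + 2ζ_i + gξ_i + 3.4|γ_i b| ≤ N(−a) + 3.4|b|.

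Both contradict the hypothesis. So case 3 holds, and with γ = γ_n we get d(a,γ) ≤ U(γ−a). Routing both a and b to 0 through γ, it remains to prove

2d(0,γ) + U(γ) + d(γ,b) ≤ W(b). (5)

**Proof of (5).** Put ζ = ζ_n and τ = ξ_n−Q > 0. Then

γ−b = τe(144°) + (P−ζ)e(252°).

Its direction φ is below 252°. It exceeds 162°, because |γ_{n−1}γ| ≤ |γ_{n−1}b|.

Suppose φ > 216°. Lemma 1(b) in the cone K₃ gives d(b,γ) ≤ κ(P−ζ) + (Bg−1)τ. Using d(0,γ) ≤ ζ+Q+τ, the left side of (5) is at most

W(b) + (3−κ)ζ + (1+g−B(1−g))τ.

Both coefficients are negative, so (5) holds.

Suppose φ ≤ 216°. We have d(0,γ) ≤ ζ_{n−1}+ξ_{n−1}+|γ_{n−1}b| ≤ P+Q. So the left side of (5) is at most

W(b) − (κ−3)P + |γb|(ρ+U(e(φ))).

On [162°,209°] we have U(e(φ)) < −ρ. On [209°,216°] we have U(e(φ)) ≤ −κ and |γb| ≤ P sin72°/sin(φ−144°) < 1.05P. Since 1.05(ρ−κ) < κ−3, inequality (5) follows. ∎

## 6. Proof of Theorem 1

Put ω = e(α₀) and λ = 1−ω̄ = s·e(δ₀).

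### Step 1: the pair (u,v)

Take u = 0 and v = e(θ) standard, and apply Lemma 2. The slack is zero, so h = h′ = 0 and α̂, β̂ ≥ 0. Let w and z be the resulting neighbours of u and v. Put

t_w = α̂, t_z = β̂, t₀ = ε₁+ε₂, E = t_w+t_z+t₀ ≤ 0.0126.

The reference points z° = λe(θ) and w° = ωe(θ) satisfy w°−z° = qe(θ) and |z−z°|+|w−w°| ≤ E.

We have d(u,z) ≥ 2.7 and d(z,w) ≥ 1.7. By Lemma 2(c), the lengths and slacks of these two pairs satisfy

|z| ≤ s+0.932t_z < 0.7415,  σ_L ≤ 3.45t_z < 0.0435,

|zw| ≤ q−0.64E,  σ_M ≤ m−2.368E. (6)

The angle of (z,w) is within 1.6° of θ. After rotation by −72°, the pair (u,z) is standard, with angle between θ−4.4° and θ−3.39°. So Lemma 2 applies to both pairs. In particular θ > 8.39°, and by the mirror θ < 27.61°.

In Steps 2–4 we assume **θ ≥ 14.2°**. The symbols of Lemma 2 refer to the pair treated in each step.

### Step 2: the pair (u,z)

Apply Lemma 2 with (x,y) = (u,z), using the cones K₁ and K₃. Let a be the K₁-neighbour of x′. Here μ < 27.7°, so c′ > 0.44. Therefore

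σ′ + 0.443h + 0.628h′ ≤ σ_L,  d(u,a) ≤ h+ℓ′ ≤ |z| + 0.61h − 0.44h′. (7)

The point a° = x′+ω(y′−x′) satisfies

z−a° = λ̄z − λ̄p − ωp′,  |a−a°| ≤ 1.06σ′ + 0.0126|z|.

Hence

|z−a−s²e(θ)| ≤ sE + 1.66σ_L + 0.0094 < 0.1 < s² sin14°,

so **z−a ∈ K₀**.

Evaluation on the boundary vectors of K₁ and K₃ gives

U(−λ̄p−ωp′) ≤ −0.53h + 0.48h′,  N(−λ̄p−ωp′) ≤ −0.69h + 0.91h′.

Increasing α moves z−a in a direction between 28° and 60°, where U and N are positive. So replacing a° by a increases either form by at most its norm times ℓ′(α̂⁺+ε₁).

Put η = 0.76σ_L + 0.0126|z|, so that η ≤ 2.64t_z+0.0092. Lemma 2(b) and (7) give

U(z−a) + d(u,a) ≤ U(λ̄z) + |z| + 4.49η, (8)

N(z−a) + d(u,a) ≤ (1.237s+1)|z| + 1.237η ≤ 1.401 + 5.1E. (9)

To bound V, we use arg(a−x′) < 144°. When ε₁ = 0, this gives arg(y′−a) < 54°−α/2, and so

V(y′−a)/ℓ′ ≤ V(e(144°−α)) − V(e(144°)) ≤ 2.335 + 2α̂⁺.

Shortening the edge by ℓ′ε₁ increases |x′a|+V(y′−a) by at most 3.5ℓ′ε₁. Also V(−p′) ≤ 3.86h′. Thus

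V(z−a) + d(u,a) ≤ h + 3.86h′ + ℓ′(3.335 + 3.5(α̂⁺+ε₁))
≤ 3.335|z| + 3.82σ_L + 0.033 < 2.68. (10)

### Step 3: the pair (z,w)

Apply Lemma 2 with (x,y) = (z,w), and let b be the K₂-neighbour of y′. Here μ > 8.8°, so c > 0.45. Therefore

σ′ + 0.665h + 0.443h′ ≤ σ_M,  d(w,b) ≤ |zw| − 0.45h + 0.61h′. (11)

The point b° = x′+λ(y′−x′) satisfies

b°−z = λ(w−z) + ω̄p + λp′.

As in Step 2, and using (6),

|b−z−qs·e(θ+δ₀)| ≤ sE + 1.66σ_M + 0.0059 < 0.0553.

Since arcsin(0.0553/(qs)) < 9.4°, we get **72° < arg(b−z) < 106°**.

By Lemma 2(a) and (c),

|bz| ≤ h+|x′b| ≤ s|zw| + 0.672h − 0.28h′ + 0.932ℓ′β̂⁺.

With Lemma 2(b), (6) and (11), this gives

|bz| ≤ sq + 1.02σ_M + 0.0055 ≤ 0.377 − 2.4E, (12)

3.29|bz| + d(w,b) ≤ (3.29s+1)q + 2.67σ_M + 0.0181 < 1.69. (13)

We have W(ω̄p) ≤ 4.551h. Evaluation on the boundary vectors of K₂ gives W(λp′) ≤ −0.87h′. Increasing β moves b in a direction between 48° and 80°, where W is positive. Therefore

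W(b−z) + d(w,b) ≤ W(λ(w−z)) + |zw| + J, (14)

where J = 4.101h + 4.551ℓ′(β̂⁺+ε₂). By Lemma 2(b), (6) and (11),

J ≤ 6.17σ_M + 0.0269 ≤ 0.2104 − 14.6E. (15)

The mirrored quantity, for the same pair (x′,y′), is J′ = 4.101h′ + 4.551ℓ′(α̂⁺+ε₁). If also θ ≤ 21.8°, then c′ > 0.45, so σ′+0.665(h+h′) ≤ σ_M. In that case **(15) holds with J+J′ in place of J**.

### Step 4: applying Lemma 4 at z

We have d(a,z) ≥ 2.7−d(u,a) and d(b,z) ≥ 1.7−d(w,b). By (9) and (12),

N(z−a) + d(u,a) + 3.4|bz| < 2.69.

Together with (10) and (13), this verifies the hypotheses of Lemma 4 with origin z. Its conclusion, with (8) and (14), gives

4.4 ≤ U(λ̄z) + W(λ(w−z)) + |z| + |zw| + 4.49η + J. (16)

At (z°,w°), the first two terms on the right sum to

F(θ) = s²U(e(θ)) + qs·W(e(θ+δ₀)).

Move z° and w° to z and w, first along the unit circles about v and u, and then radially.

- The circular motion of z has length t_z. After multiplication by λ, its direction makes an angle of at most 113.5° with the gradient of W. So the sum increases by at most (3.28+1.33)t_z.
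- The circular motion of w has length t_w. The corresponding angle is at least 160°, so the sum decreases by at least 3.1t_w.
- The radial motions add at most s(4.49+4.551)t₀ ≤ 6.6t₀.

Put H(θ) = 4.4−s−q−F(θ). Substituting these estimates and (6) into (16) gives

H(θ) ≤ 17.5t_z − 3.1t_w + 6.6t₀ − 0.64E + 0.0414 + J. (17)

### Step 5: the contradiction

By the mirror, assume θ ≥ 18°. Direct evaluation gives

H(18°) = 0.1508…,  H(21.8°) = 0.3056….

**Case θ ≥ 21.8°.** Both terms of F decrease on [18°,28°], so H(θ) > 0.305. But (15) and (17) give H(θ) ≤ 0.2518+2.3E < 0.29.

**Case θ ≤ 21.8°.** Now 36°−θ ≥ 14.2°, so the mirror image of (17) also holds. Adding the two inequalities, and using (15) for J+J′, gives

H(θ) + H(36°−θ) ≤ 0.2932 + (14.4−1.28−14.6)E ≤ 0.2932.

However, F is a linear combination of cos θ and sin θ, so

F(θ) + F(36°−θ) = 2cos(θ−18°)F(18°) ≤ 2F(18°).

Hence H(θ)+H(36°−θ) ≥ 2H(18°) > 0.301.

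Both cases are contradictory, which proves Theorem 1. ∎

## 7. Proof of Theorem 2

The *cone path* to t always takes the edge in the cone containing t. As in directed Θ₆-graphs [5, 6], the difficulty is that this path may spiral around t. We show that repeated turns start in tiny clusters, which can be crossed by induction.

If −p = x·e(72j°)+y·e(72(j+1)°) with x, y ≥ 0, put M(p) = max(x,y). Then M(p) ≤ |p| ≤ 1.62M(p). Let

ε_i = 0.01·2000^{i−11} for 0 ≤ i ≤ 11, and C = 1/ε₀.

We prove, by induction on M(p₀−t) over ordered pairs of S, that the directed distance from p₀ to t is at most C·M(p₀−t). Normalize t = 0 and M(p₀) = 1, and write e = e(72°).

**M decreases along the cone path.** Consider a step p → w with w ≠ 0, so |pw| ≤ |p|. After a symmetry, p = −x−ye with x, y > 0, and one of two cases holds.

- We have −w ∈ K₀. Then clearly M(w) < M(p).
- We have w = τ−y′e with τ > 0 and 0 < y′ < y.

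In the second case, (F1) gives

|w+ye| ≤ y, (18)

so τ < y. Also −w = τe(144°)+(y′−gτ)e, and if y′ ≤ gτ then |w| ≤ τ. Hence

M(w) ≤ max(τ, y′−gτ) < y ≤ M(p). (19)

So the cone path reaches t.

**Leaps and ordinary steps.** Consider only steps with M(w) ≥ 0.99. Call such a step a *leap* if it falls in the second case with τ ≥ 0.99. Its *type* is the symmetry used, so there are at most ten types. Call the other steps *ordinary*.

For an ordinary step, either −w ∈ K₀, or (19) gives τ < 0.017. In both cases the angle between w−p and −w is at most 74°, so

|pw| ≤ 4(|p|−|w|). (20)

Now take a leap with M(w) ≥ 1−ε. Then y > τ ≥ 1−ε, and x+τ ≤ |pw| ≤ |p| ≤ 1+gx. So x ≤ 3ε, and

|p+e| ≤ 4ε,  |pw| ≥ 1−ε. (21)

Let p̃ → w̃ be a later leap of the same type, with coordinate ỹ in place of y. By (19), ỹ < y, so w̃ ∈ p+K₀. Since w is a nearest point in that cone, (21) gives |w̃+e| ≥ 1−5ε. On the other hand, (18) for the later leap gives

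|w̃+e|² ≤ 1 − |w̃|²(1/ỹ−1) ≤ 1 − 0.98(1−ỹ).

For ε ≤ 0.01 it follows that M(p̃) ≥ ỹ ≥ 1−11ε.

Since M decreases, every leap of this type except the last ends with M ≥ 1−11ε. By (21), all these leaps start within 88ε of one another.

**Shortcutting.** Let T_i be the set of types having a leap that ends with M ≥ 1−ε_i. These twelve sets are nested and have at most ten elements, so T_i = T_{i+1} for some i ≤ 10.

Consider the cone path up to its first vertex p* with M(p*) < 1−ε_{i+1}. Apart from the final step, every step is ordinary or is a leap with type in T_i.

Traverse this part of the path. On reaching a leap whose type has more than two leaps remaining before the final step, skip to the start of the second-to-last of them. The skip joins two points at distance at most 88ε_i < 1. By induction, it is realized by a directed path of length at most 88Cε_i.

The resulting walk has at most 10 skips, at most 20 leaps, and one final step. Each of these at most 21 edges has length at most 1.62. The remaining edges form at most 21 runs of ordinary steps, each of length at most 4·1.62 by (20). Applying induction from p*, the directed distance from p₀ to t is at most

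171 + 880Cε_i + C(1−2000ε_i) ≤ C,

because Cε_i ≥ 1. Since M(p₀−t) ≤ |p₀t|, Theorem 2 follows. ∎

## References

1. W. L. Keng and G. Xia. *The Yao graph Y₅ is a spanner.* arXiv:1307.5030, 2013.
2. L. Barba, P. Bose, M. Damian, R. Fagerberg, W. L. Keng, J. O'Rourke, A. van Renssen, P. Taslakian, S. Verdonschot and G. Xia. *New and improved spanning ratios for Yao graphs.* J. Comput. Geom. 6(2), 2015. arXiv:1307.5829.
3. P. Bose, M. Damian, K. Douïeb, J. O'Rourke, B. Seamone, M. Smid and S. Wuhrer. *π/2-angle Yao graphs are spanners.* arXiv:1001.2913, 2010.
4. P. Bose, D. Hill, M. Smid and T. Tuttle. *On the spanning and routing ratios of the Yao-four graph.* ISAAC 2024, LIPIcs 322, 15:1–15:17.
5. H. Akitaya, A. Biniaz and P. Bose. *On the spanning and routing ratios of the directed Θ₆-graph.* Comput. Geom. 105–106:101881, 2022.
6. P. Bose, J.-L. De Carufel, D. Hill and J. Stuart. *The spanning ratio of the directed Θ₆-graph is 5.* arXiv:2603.09048, 2026.
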